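# A finite-dimensional proof of Givental's formula for loops of quantomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Givental conjectured, and Shelukhin proved, that the nonlinear Maslov index of a loop of quantomorphisms of $S^{2n+1}$ is $2(n+1)$ times its Calabi–Weinstein invariant. The known proof rests on the Seidel representation in quantum homology. We give a short proof that uses only elementary differential topology. We identify the Calabi–Weinstein invariant with a difference of two Euler characteristics, each of which can be read from a single Hessian.

## 1. Introduction

### The theorem

Let $V=\mathbb C^{n+1}$, and let $\alpha=\frac1{2\pi}\sum(x_j\,dy_j-y_j\,dx_j)$ on its unit sphere. The Reeb flow is $z\mapsto e^{2\pi it}z$. The form $d\alpha$ descends to the Fubini–Study form $\omega$ on $\mathbb CP^n$, and
$$\operatorname{Vol}(\mathbb CP^n,\omega^n)=\int_{S^{2n+1}}\alpha\wedge(d\alpha)^n=1 .$$

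Let $Q$ be the identity component of the group of diffeomorphisms of the sphere that preserve $\alpha$. Each element of $Q$ commutes with the Reeb flow. It therefore extends to a norm-preserving homeomorphism $\Phi$ of $V$ with $\Phi(\lambda z)=\lambda\Phi(z)$ for all $\lambda\in\mathbb C$. The extension is smooth and symplectic on $V\setminus0$.

Let $\Phi=(\Phi_t)_{t\in\mathbb R/\mathbb Z}$ be a smooth loop in $Q$ based at the identity. Its contact Hamiltonian $h_t$, defined by $h_t\circ\Phi_t=\alpha(\partial_t\Phi_t)$, is a function on $\mathbb CP^n$. The *Calabi–Weinstein invariant* is
$$cw(\Phi)=\int_0^1dt\int_{\mathbb CP^n}h_t\,\omega^n .$$
The *nonlinear Maslov index* $\mu(\Phi)$ is the Maslov index of the loop of symplectic matrices $D\Phi_t(p)$, for any $p\ne0$. It is normalized so that the loop $e^{2\pi it}$ on $\mathbb C$ has index $2$. Both invariants are homomorphisms on $\pi_1(Q)$.

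**Theorem** ([Sh, Theorem 1], conjectured in [G]). *For every $n$, on all of $\pi_1(Q)$,*
$$cw=\frac{\mu}{2(n+1)} .$$

The results of [Sh] on Futaki invariants and toric manifolds are independent of this theorem and are not treated here.

### Previous proofs

Shelukhin [Sh] shows by a short computation that $cw-\mu/(2(n+1))$ is the mixed action–Maslov invariant $I$ of the underlying Hamiltonian loop on $\mathbb CP^n$. This invariant was introduced by Polterovich [P]. The whole difficulty is then the vanishing of $I$.

For $n\le2$, this follows from the finiteness of $\pi_1\mathrm{Ham}(\mathbb CP^n)$, which for $n=2$ is due to Gromov. For general $n$, it was proved by Entov and Polterovich with an argument of Seidel ([EP1, §4.3], together with [EP2]). McDuff [M] and Branson [B] proved more general vanishing theorems.

All these proofs for general $n$ use the Seidel representation [Se]. They thus depend on transversality, compactness and gluing for pseudoholomorphic curves, and on quantum homology. I know of no earlier proof that avoids this theory. Ben Simon [BS] compared Givental's index with the Calabi invariant by means of generating functions, but for isotopies with displaceable support.

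### What is new

The proof below replaces both the reduction to $I$ and the proof that $I$ vanishes. Beyond calculus, it uses only these textbook tools:

- the Euler number of a vector bundle;
- elementary Morse theory;
- the Gysin sequence;
- the contractibility of a loop of symplectic matrices with Maslov index zero.

No result from [Sh], from Floer theory, or from the theory of generating functions is assumed.

The plan is as follows. Lemma 1 shows that $(n+1)cw$ is a winding number, which generalizes the winding number of a determinant. In §4 we show that this winding number is the change in the signed number of negative "eigenvalues" of a generating function. Lemma 2 computes that signed number from the Hessian at one point, and the Hessian depends only on the linearized loop.

Several ingredients are classical. The generating function is a variant of the broken-trajectory construction of Chaperon [C], in the homogeneous form used by Givental [G], Théret [T] and Allais [A]. Studying its projectivized sublevel set is Givental's idea. The computation in Lemma 1 is Chern's transgression. Formula (5) is a nonlinear analogue of the description of spectral flow as the winding number of a Cayley transform [BLP], and of the Exel–Loring formula [EL]. The new step is to connect $cw$ to the *Euler characteristic* of the sublevel set.

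**Conventions.** We write $\langle u,v\rangle=\sum u_j\bar v_j$. Gradients, Hessians and Morse indices refer to $\operatorname{Re}\langle\cdot,\cdot\rangle$. A scalar also denotes the corresponding multiple of the identity map, and products of maps are compositions. Cohomology has real coefficients.

## 2. The Calabi–Weinstein invariant is a winding number

Call a continuous map $A:\mathbb C^N\to\mathbb C^N$ *homogeneous* if $A(\lambda z)=\lambda A(z)$ for all $\lambda\in\mathbb C$. Call it *nonsingular* if, in addition, $Az\neq0$ for $z\ne0$. A homogeneous map is the same thing as a section of the rank $N$ bundle $\operatorname{Hom}(\ell,\mathbb C^N)$ over $\mathbb CP^{N-1}$, where $\ell$ is the tautological line.

Let $A=(A_t)$ be a loop of nonsingular maps, parametrized by the boundary of a disc $\mathbb D$. Extend it to a family of homogeneous maps over $\mathbb D$. This gives a section of a complex rank $N$ bundle over the $2N$-manifold $\mathbb D\times\mathbb CP^{N-1}$, with no zeros on the boundary.

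Define the *winding number* $w(A)\in\mathbb Z$ to be the relative Euler number of this section. It is the sum of the local degrees of the zeros, for any extension with finitely many zeros.

By the standard properties of the Euler number, $w$ is invariant under homotopy through nonsingular loops and additive under concatenation. Also $w(A\oplus1)=w(A)$, because adding an identity summand to an extension changes neither the zeros nor their degrees.

**Lemma 1.** *For a loop $\Phi$ in $Q$, we have $w(\Phi)=(n+1)\,cw(\Phi)$.*

*Proof.* Put $X=\mathbb D\times\mathbb CP^n$. Choose a smooth extension $A$ of $\Phi$ with finitely many zeros in $X$. Away from the zeros, $(A/|A|)^*\alpha$ is a connection form on the circle bundle $\mathbb D\times S^{2n+1}\to X$. Modify it inside small disjoint balls around the zeros to obtain a smooth connection form $\beta$ over all of $X$. Then $\Omega=d\beta$ is a form on $X$. We compute $\int_X\Omega^{n+1}$ in two ways.

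Outside the balls $\Omega^{n+1}=0$, since $(d\alpha)^{n+1}=0$ on $S^{2n+1}$. Over one of the balls $U$, choose a section $\sigma$ of the circle bundle. By Stokes' theorem,
$$\int_U\Omega^{n+1}=\int_{\partial U}\Big(\frac{A\sigma}{|A\sigma|}\Big)^*\big(\alpha\wedge(d\alpha)^n\big),$$
which is the local degree of the zero in $U$. Thus $\int_X\Omega^{n+1}=w(\Phi)$.

On the other hand, $\gamma=\beta-\alpha$ is a form on $X$ with $d\gamma=\Omega-\omega$. Since $\omega^{n+1}=0$,
$$\Omega^{n+1}=d\sum_{j=0}^n\gamma\wedge\Omega^j\wedge\omega^{n-j}.$$
On $\partial X$ we have $\gamma=(h_t\circ\Phi_t)\,dt$, so $\gamma\wedge d\gamma=0$ there. Each of the $n+1$ summands therefore restricts to $(h_t\circ\Phi_t)\,dt\wedge\omega^n$. Its integral is $cw(\Phi)$, because $\Phi_t$ preserves $\omega$. Stokes' theorem gives $\int_X\Omega^{n+1}=(n+1)cw(\Phi)$. ∎

## 3. Counting negative eigenvalues

Write $[A_1,\dots,A_r]$ for the broken line with vertices $A_1,\dots,A_r$ in the vector space of homogeneous maps.

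Suppose that $A$ is nonsingular and that $\langle Av,v\rangle$ is real for all $v$. Then the loop $[i,A,-i,1,i]$ is nonsingular. Indeed, every map $A'$ on it, other than the vertices $A$ and $1$, has $\operatorname{Im}\langle A'v,v\rangle\ne0$ for $v\ne0$. Define
$$\nu(A)=w[i,A,-i,1,i].$$

This applies to $A=\nabla F$ whenever $F$ is a real $C^1$ function with $F(\lambda v)=|\lambda|^2F(v)$ and no critical point other than $0$. In that case $\nabla F$ is homogeneous, and differentiating in $\lambda$ gives $\langle\nabla F(v),v\rangle=2F(v)$.

**Lemma 2.** *Let $F:\mathbb C^N\to\mathbb R$ satisfy $F(\lambda v)=|\lambda|^2F(v)$, with $\nabla F$ Lipschitz and nonsingular. Suppose that $\nabla F$ takes some value $y$ at exactly one point $v_0$. Suppose also that $F$ is smooth near $v_0$, with nondegenerate Hessian of index $2k$ at $v_0$. Then $\nu(\nabla F)=k$.*

*Proof.* Choose a Morse function $f$ on $\mathbb CP^{N-1}$ that is $C^1$-close to $F(v)/|v|^2$, and put $\tilde F(v)=|v|^2f([v])$. For a close enough approximation, the segment from $\nabla F$ to $\nabla\tilde F$ is nonsingular. Hence $\nu(\nabla F)=\nu(\nabla\tilde F)$, and $0$ is a regular value of $f$. Let $B=\{f<0\}$, and let $\Sigma\subset S^{2N-1}$ be its preimage.

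*(a) We have $\nu(\nabla\tilde F)=\chi(B)$.* Fill the loop $[i,\nabla\tilde F,-i,1,i]$ by the maps
$$r(\zeta)\nabla\tilde F+\zeta,\qquad r(\zeta)=1-\operatorname{Re}\zeta-|\operatorname{Im}\zeta|,$$
where $\zeta$ ranges over the triangle with vertices $-i,1,i$. In the interior, divide by $r(\zeta)$ and use the orientation-preserving coordinate $\lambda=\zeta/r(\zeta)$. The family becomes $\nabla\tilde F+\lambda$, with $\operatorname{Re}\lambda>0$. In the splitting
$$\operatorname{Hom}(\ell,\mathbb C^N)=\operatorname{Hom}(\ell,\ell)\oplus\operatorname{Hom}(\ell,\ell^\perp)=\mathbb C\oplus T\mathbb CP^{N-1},$$
this is the section $(2f+\lambda,\operatorname{grad}f)$. It has one zero for each critical point $x$ of $f$ with $f(x)<0$, and the local degree is $(-1)^{\operatorname{ind}x}$. These degrees add up to $\chi(B)$.

*(b) The space $\Sigma$ has the cohomology of $S^{2k-1}$.* By homogeneity we may rescale $y$ and $v_0$ to be as small as we like. Fix a smooth cutoff $\rho$ equal to $1$ on $|v|\le1$ and to $0$ on $|v|\ge2$. Set
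$$G=\rho\cdot\big(F-\operatorname{Re}\langle y,\cdot\rangle\big)+(1-\rho)\tilde F .$$
There is $c>0$ with $|\nabla F(v)|\ge c|v|$. So if $y$ is small and the approximation $f$ was chosen close enough, then $|\nabla G|\ge c/2$ on $|v|\geq1$. On the unit ball $\nabla G=\nabla F-y$. Thus $v_0$ is the only critical point of $G$, and it is nondegenerate of index $2k$.

The gradient of $G$ is Lipschitz, and its norm is bounded below outside any neighbourhood of $v_0$. The usual argument with the gradient flow and the Morse lemma therefore applies (see [Ch, Chapter I]). For large $a$, it shows that $H^*(\mathbb C^N,\{G\le-a\})$ is $\mathbb R$ in degree $2k$ and zero in all other degrees. Also, for large $a$,
$$\{G\le-a\}=\{\tilde F\le-a\}\cong\Sigma\times[a,\infty).$$
The exact sequence of the pair gives (b). If $k=0$, this means that $\Sigma$ is empty, and the lemma follows from (a). Assume now that $k\ge1$.

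*(c) We have $\chi(B)=k$.* Consider the Gysin sequence of the circle bundle $\Sigma\to B$:
$$H^{j+1}(\Sigma)\to H^j(B)\to H^{j+2}(B)\to H^{j+2}(\Sigma).$$
For $j\ge2k-1$ the middle map is injective. Since $B$ is a finite-dimensional manifold, this forces $H^j(B)=0$ for all such $j$. For $-1\le j\le2k-4$ the middle map is bijective. As $B$ is connected, $H^j(B)$ is $\mathbb R$ for $j=0,2,\dots,2k-2$ and zero otherwise. ∎

In particular, for an invertible Hermitian matrix $H$, the integer $\nu(H)$ is the number of negative eigenvalues.

## 4. Proof of the theorem

The Reeb loop $R$ has $cw(R)=1$ and $\mu(R)=2(n+1)$. For $a\in\pi_1(Q)$, the class $2(n+1)a-\mu(a)R$ has Maslov index zero, and its Calabi–Weinstein invariant is $2(n+1)cw(a)-\mu(a)$. By Lemma 1, it therefore suffices to prove
$$\mu(\Phi)=0\ \Longrightarrow\ w(\Phi)=0 .$$

Assume that $\mu(\Phi)=0$. Fix $p\in V\setminus0$ and a homotopy $L^s_t$ of based loops of symplectic matrices, with $L^0_t=1$ and $L^1_t=D\Phi_t(p)$.

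### Step 1. Discretizing the loop

Let $m$ be a large odd integer. For $t\in[0,1]$, apply $\Phi_t$ and then undo it in $m$ small steps:
$$\phi_{0,t}=\Phi_t,\qquad \phi_{j,t}=\Phi_{t(m-j)/m}\,\Phi_{t(m-j+1)/m}^{-1}\quad(1\le j\le m).$$
Thus $\phi_{m,t}\cdots\phi_{0,t}=1$.

By homogeneity and compactness, we can choose $m$ so that $\|D\phi_{j,t}-1\|\le\frac12$ on $V\setminus0$ for all $t$ and all $j\ge1$. Each such $\phi_{j,t}-1$ is then $\frac12$-Lipschitz on $V$. We take $m$ large enough that the same bound holds when $\Phi$ is replaced by any of the loops $L^s$.

On $\mathbb C^N=V^{m+1}$ define
$$\psi_t=\phi_{0,t}\oplus\dots\oplus\phi_{m,t},\qquad S(z_0,\dots,z_m)=(z_1,\dots,z_m,-z_0).$$
The maps $\psi_t$ are homogeneous and norm-preserving, $\psi_0=1$, and
$$|\psi_tz-(\Phi_t\oplus1)z|\le\tfrac12|z|. \tag{1}$$

For every $q\in V$,
$$(S-\psi_t)z=(0,\dots,0,-2q)\iff z_0=q\ \text{ and }\ z_{j+1}=\phi_{j,t}z_j\ \ (0\le j<m). \tag{2}$$
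Indeed, the first $m$ equations on the left give the recursion, and the last one then reads $-z_0-z_0=-2q$. Taking $q=0$ shows that $S-\psi_t$ is nonsingular.

### Step 2. The generating function

When $1+\phi$ is bijective, define the Cayley transform
$$C(\phi)=i(1-\phi)(1+\phi)^{-1}.$$
If $L$ is a symplectic matrix and $1+L$ is invertible, then $C(L)$ is symmetric. To see this, write $\sigma(a,b)=\operatorname{Re}\langle ia,b\rangle$ for the symplectic form. Then
$$\operatorname{Re}\langle i(a-La),\,b+Lb\rangle=\sigma(a,Lb)+\sigma(b,La),$$
which is symmetric in $a$ and $b$.

The matrix $S$ is unitary, and $S^{m+1}=-1$ with $m+1$ even. So neither $1$ nor $-1$ is an eigenvalue of $S$, and
$$H=-C(S)=i-2i(1+S)^{-1}$$
is an invertible Hermitian matrix. Let $k$ be its number of negative eigenvalues. Its real index is $2k$, and $\nu(H)=k$.

Put $\psi=\psi_1$. Since $\Phi_1=1$, *every* summand $\phi$ of $\psi$, including the first, has $\phi-1$ Lipschitz with constant $\frac12$. By the contraction principle, $1+\phi$ is a bi-Lipschitz homeomorphism of $V$, and it is a diffeomorphism away from $0$.

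Hence $C=C(\phi)$ is homogeneous, Lipschitz, and smooth away from $0$. Its derivative at $z+\phi z$ is the symmetric matrix $C(D\phi(z))$. By this symmetry and Euler's identity, the function $\frac12\operatorname{Re}\langle C(v),v\rangle$ has gradient $\frac12\big(C(v)+DC(v)v\big)=C(v)$.

It follows that
$$F(v)=\tfrac12\operatorname{Re}\langle C(\psi)v+Hv,\,v\rangle$$
satisfies $F(\lambda v)=|\lambda|^2F(v)$ and has the Lipschitz gradient $\nabla F=C(\psi)+H$.

Finally, put
$$M_t=\tfrac12(1+\psi_t),\qquad E_t=\tfrac i2(1-\psi_t)+HM_t=i(1+S)^{-1}(S-\psi_t),$$
and write $M=M_1$. Each $E_t$ is nonsingular by (2), and
$$E_0=H,\qquad E_1=\nabla F\circ M. \tag{3}$$
Since $M$ is a homeomorphism, $\nabla F$ is nonsingular.

### Step 3. Computing $\nu(\nabla F)$ from the linearized loop

By (2) and (3), $\nabla F$ takes the value $i(1+S)^{-1}(0,\dots,0,-2p)$ at exactly one point. This point is $v_0=Mz$, where $z_0=p$ and $z_{j+1}=\phi_{j,1}z_j$. All the $z_j$ are nonzero, so $F$ is smooth near $v_0$. Its Hessian there is $C(D\psi(z))+H$.

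Let $\psi^s$ be the symplectic matrix built from the loop $L^s$ in the same way that $\psi$ was built from $\Phi$. Then $\psi^0=1$, and the chain rule gives $\psi^1=D\psi(z)$. The identities (2) and (3) are purely algebraic and hold for these loops too. Hence the symmetric matrices $C(\psi^s)+H$ are all invertible.

The Hessian at $v_0$ is therefore nondegenerate and has the same index $2k$ as $H$. By Lemma 2,
$$\nu(\nabla F)=k=\nu(H). \tag{4}$$

### Step 4. Computing $\nu(\nabla F)$ from the winding number

We show that
$$\nu(\nabla F)=\nu(H)+w(\Phi). \tag{5}$$

Fix $z\ne0$ and put $v=M_tz$. Since $|\psi_tz|=|z|$ and $H$ is Hermitian,
$$\operatorname{Im}\langle iz,v\rangle=|v|^2,\qquad \operatorname{Im}\langle E_tz,v\rangle=0,\qquad \operatorname{Im}\langle-i\psi_tz,v\rangle=-|v|^2. \tag{6}$$
We deform the loop $[i,\nabla F,-i,1,i]$ in three moves.

*First move.* Compose the loop on the right with the nonsingular maps $(1-s)+sM$, for $0\le s\le1$. By (3), this deforms it to $[iM,E_1,-iM,M,iM]$.

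Now slide the vertex $iM$ linearly to $i$, and the vertex $-iM$ linearly to $-i\psi$. By (6), every map $A$ that occurs has $\operatorname{Im}\langle Az,Mz\rangle\ne0$ for $z\ne0$, except for the nonsingular vertices $E_1$ and $M$. So this homotopy is nonsingular, and we reach the loop
$$[i,E_1,-i\psi,M,i].$$

*Second move.* For each $t$, the path $[i,E_t,-i\psi_t]$ is nonsingular. At a point $z$ with $M_tz\ne0$, this follows from (6) and the nonsingularity of $E_t$. At a point with $M_tz=0$, all three vertices send $z$ to $iz$.

Letting $t$ vary, we see that $[i,E_1,-i\psi]$ is homotopic, with fixed endpoints, to $[i,H,-i]$ followed by the path $t\mapsto-i\psi_t$. Our loop becomes the concatenation
$$[i,H,-i]*(-i\psi_t)_{t\in[0,1]}*[-i\psi,M,i].$$

*Third move.* Compare this with the loop
$$[i,H,-i]*\big(-i(\Phi_t\oplus1)\big)_{t\in[0,1]}*[-i,1,i]. \tag{7}$$
The first pieces agree. On the other two pieces, corresponding maps differ at $z$ by at most $|z|/2$, by (1). On those pieces, the maps $A$ in (7) satisfy $|Az|\ge|z|/\sqrt2$. So the straight-line homotopy to (7) is nonsingular.

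The loop (7) is $[i,H,-i,1,i]$ with the loop $-i(\Phi\oplus1)$ inserted at the vertex $-i$. The inserted loop is freely homotopic to $\Phi\oplus1$, so its winding number is $w(\Phi)$. This proves (5).

Together, (4) and (5) give $w(\Phi)=0$. The theorem is proved. ∎

## 5. Two consequences

**Other prequantizations.** Give $S^{2n+1}/\mathbb Z_r$ the contact form induced by $\alpha$. If $\gamma$ is a loop of its quantomorphisms, then $\gamma^r$ lifts to a loop in $Q$ with the same contact Hamiltonian. As in [Sh], define $\mu(\gamma)$ to be $1/r$ times the index of this lift. Applying the theorem to the lift gives $cw(\gamma)=\mu(\gamma)/(2(n+1))$.

**Vanishing of the action–Maslov homomorphism.** Every Hamiltonian loop on $\mathbb CP^n$ lifts to a loop in $Q$, after a constant is added to its Hamiltonian. Shelukhin's identity $I=cw-\mu/(2(n+1))$, which was not used above, now shows that $I=0$ on $\pi_1\mathrm{Ham}(\mathbb CP^n)$. This gives a proof of the Entov–Polterovich–Seidel vanishing theorem without pseudoholomorphic curves.
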